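# A short proof of the correlation bounds for the stirring process with births and deaths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birmpa, Gonçalves and Tsagkarogiannis proved bounds on the space and space-time $v$-functions of the stirring process with current reservoirs. Their proof rests on a difficult a priori estimate of De Masi, Presutti, Tsagkarogiannis and Vares. We give a short, self-contained proof of both bounds that does not use this estimate. The main observation is that the hierarchy of $v$-functions closes itself: by block averaging and Hölder's inequality, the functions of high degree are bounded by finitely many of lower degree. Gronwall's lemma then applies. The resulting bounds are stronger than the known ones.

## 1. Introduction

### The model

Fix an integer $K\ge2$ and reals $j,T>0$. For $N\ge K$ let $\Lambda=\{-N,\dots,N\}$. The *windows* $I_-$ and $I_+$ consist of the $K$ leftmost and the $K$ rightmost sites, and $I=I_-\cup I_+$. A *bond* is a set $e=\{x,x+1\}\subset\Lambda$. The process $\eta_t\in\{0,1\}^\Lambda$, introduced in [5], has generator $L=L_0+N^{-1}(L_++L_-)$, where

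$$
L_0f(\eta)=\frac12\sum_e[f(\eta^e)-f(\eta)],\qquad
L_\pm f(\eta)=\frac j2\sum_{x\in I_\pm}D_\pm\eta(x)\,[f(\eta^x)-f(\eta)],
$$

$$
D_+\eta(x)=(1-\eta(x))\prod_{y>x}\eta(y),\qquad D_-\eta(x)=\eta(x)\prod_{y<x}(1-\eta(y)).
$$

Here $\eta^e$ is $\eta$ with the two values on $e$ exchanged, and $\eta^x$ is $\eta$ flipped at $x$. We use microscopic time: **all times lie in $[0,TN^2]$**, and our time $t$ is time $t/N^2$ in [1].

Let $u_0:[-1,1]\to[0,1]$ be Lipschitz, and let $\eta_0$ have the product law with means $\rho_0(x)=u_0(x/N)$. Let $\rho_t$ solve

$$
\partial_t\rho_t=\tfrac12\Delta\rho_t+N^{-1}F_t,\qquad F_t=\tfrac j2\big(\mathbf 1_{I_+}D_+\rho_t-\mathbf 1_{I_-}D_-\rho_t\big),
$$

where $\Delta$ is the discrete Laplacian on $\Lambda$ with reflecting ends. The right side at $x$ is nonnegative when $\rho_t(x)=0$ and nonpositive when $\rho_t(x)=1$, so $\rho_t$ stays in $[0,1]^\Lambda$. For $X\subset\Lambda$ put

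$$
\bar\eta_t=\eta_t-\rho_t,\qquad H_t(X)=\prod_{x\in X}\bar\eta_t(x),\qquad v_t(X)=\mathbb E\,H_t(X).
$$

We call $|X|$ the *degree*. Constants $C$ may depend on $K,j,T$, the Lipschitz constant of $u_0$, the degrees involved, and the exponent $\zeta$ where it appears. They never depend on $N$, on times or on positions.

### Known results

De Masi, Presutti, Tsagkarogiannis and Vares [6, Theorem 2.1] proved that $|v_t(X)|\le C_\beta\min(t,N^{2-\beta})^{-c|X|}$ for a small $c>0$ and every $\beta>0$. Their result covers arbitrary product initial laws and times up to a small multiple of $N^2\log N$, a generality we do not pursue.

The best known bounds in the present setting are due to Birmpa, Gonçalves and Tsagkarogiannis [1, Theorems 3.4 and 3.8]. For smooth $u_0$ and sufficiently small $\zeta>0$, they state that

$$
|v_t(X)|\le C\begin{cases}N^{-1+2\zeta},&|X|=1,2,\\ N^{-1},&3\le |X|\le K,\\ N^{-1-\zeta},&|X|>K,\end{cases}\tag{1}
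$$

and that, for nonempty $X,Y$ and $\tau=t/N^2$,

$$
|\mathbb E\,H_s(Y)H_{s+t}(X)|\le C\begin{cases}N^{-1}\tau^{-1/2},&|X|+|Y|=2,3,\\ N^{-1-\zeta}\tau^{-1+\zeta},&|X|+|Y|\ge4.\end{cases}\tag{2}
$$

More precisely, (2) is stated for $\tau$ below a fixed threshold. Above it the stated bounds are $CN^{-1}$ and $CN^{-1-\zeta/2}$, and these follow if (2) holds for all $\tau\le T$. The estimates are the input for the fluctuation theorem of [2]. I know of no proof other than the one in [1].

### The result

Throughout, let

$$
\alpha=\frac{\log N}{N},\qquad \gamma_t=(1+t)^{-1/2}.
$$

**Theorem.** *Let $X,Y\subset\Lambda$ be nonempty, and let $s,t\ge0$ with $s+t\le TN^2$. Then*

$$
\text{(a)}\qquad |v_t(X)|\le C\begin{cases}\alpha,&|X|=1,2,\\ N^{-1},&3\le|X|\le K,\\ \alpha^2,&|X|>K,\end{cases}
$$

$$
\text{(b)}\qquad |\mathbb E\,H_s(Y)H_{s+t}(X)|\le C\begin{cases}\gamma_t,&|X|+|Y|=2,\\ \gamma_t^2+\alpha^2,&|X|+|Y|\ge3.\end{cases}
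$$

Part (a) gives (1) for every $0<\zeta<1$. Part (b) gives (2) for every $0<\zeta\le1/3$ and all $0<\tau\le T$, because

$$
\gamma_t^2+\alpha^2\le C\gamma_t\le CN^{-1}\tau^{-1/2},\qquad \gamma_t^2\le t^{-1+\zeta}=N^{-2+2\zeta}\tau^{-1+\zeta},\qquad\alpha^2\le CN^{-1-\zeta}.
$$

Section 7 shows that (1) is false for $\zeta>1$ and that (2) is false for $\zeta>1/3$.

### What is new

The equation for $v$ in degree $n$ involves degrees up to $n+K-1$, so the equations form an open hierarchy. The proof in [1] cuts it off with the main theorem of [6]. That theorem takes a 35-page paper, with a coupling of stirring particles to independent ones and a branching expansion. The proof in [1] then treats short and long times separately and solves a coupled system for three families of norms. For (2) it adds an expansion over particle histories and a second a priori estimate.

Here the cutoff is the elementary Lemma 5, which serves both parts of the theorem. After it we need only scalar Gronwall inequalities and one Cauchy–Schwarz estimate. No result of [1] or [6] is assumed.

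Several ingredients are classical, and we reprove them. The hierarchy and the coupling idea in Lemma 1(iii) are from [6]. The use of a finite system of integral inequalities follows [4] and [1]. Replacing occupation variables by block averages goes back to [8], and was done for this model in [7]. Bounding moments of block averages by $v$-functions is standard [3]. The new step is to combine these last two ideas, so that high degrees are bounded by low ones.

## 2. Elementary estimates

Write $(f*g)_t=\int_0^tf_{t-u}\,g_u\,du$. With integrals taken over $[0,TN^2]$,

$$
\int\gamma\le CN,\qquad\int\gamma^{3/2}\le C\sqrt N,\qquad\int\gamma^2\le C\log N,\qquad\int\gamma^3\le C.
$$

We use these bounds without comment, together with

$$
N^{-1}\le C\gamma,\qquad \gamma*\gamma\le\pi,\qquad N^{-1}\gamma*\gamma^2\le C\alpha\gamma\le C(\gamma^2+\alpha^2).\tag{3}
$$

For the bound on $\gamma*\gamma^2$, split the integral at $t/2$.

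For a function $f$ on nonempty subsets of $\Lambda$, define

$$
\|f\|_{k,n}=\max_{X\ne\emptyset,\ k\le|X|\le n}|f(X)|,\qquad \|f\|_n=\|f\|_{n,n},\qquad \|\nabla f\|_n=\max_{|X|=n,\ e}|f(X^e)-f(X)|.
$$

Here $X^e$ is the image of $X$ under the transposition of the bond $e$. Empty maxima, and $\|\nabla f\|_0$, are zero.

Let $\sigma_t$ be the random permutation of $\Lambda$ obtained by transposing each bond at rate $1/2$. The process $\sigma_tX$ has generator $L_0f(X)=\frac12\sum_e[f(X^e)-f(X)]$. Its semigroup $S_t$ preserves the degree and has a symmetric kernel $S_t(X,Z)$. Let $\mathcal E$ be the family of sets that meet $I$ or contain a bond.

**Lemma 1.** *For $X,A\subset\Lambda$ and $k,n\ge1$:*

(i) $\mathbb P(|\sigma_tX\cap A|\ge k)\le C(|A|\gamma_t)^k$. *In particular,* $S_t(X,Z)\le C\gamma_t^{|X|}$.

(ii) $\mathbb P(\sigma_tX\in\mathcal E)\le C\gamma_t$.

(iii) $\|\nabla S_tf\|_n\le C\gamma_t\|f\|_n$.

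*Proof.* The cosine expansion of the one-particle kernel gives

$$
p_t(x,y)\le\frac2{|\Lambda|}\sum_{i=0}^{|\Lambda|-1}e^{-t(1-\cos(\pi i/|\Lambda|))}\le C\gamma_t .
$$

Put $h_t(x)=p_t(x,A)$. Then

$$
(\partial_t-L_0)\prod_{x\in X}h_t(x)=\frac12\sum_{e=\{x,y\}\subset X}(h_t(x)-h_t(y))^2\prod_{z\in X\setminus e}h_t(z)\ge0 .
$$

The maximum principle yields Liggett's inequality [9, Chapter VIII],

$$
\mathbb P(\sigma_tX\subset A)\le\prod_{x\in X}p_t(x,A).
$$

Summing it over the $k$-point subsets of $X$ proves (i). It also shows that two distinct points $x,y$ are mapped onto a bond with probability at most $\sum_ep_t(x,e)p_t(y,e)\le C\gamma_t$. Together with (i) for $A=I$, this proves (ii).

For (iii), two distinct sets $X,X^e$ have the form $W\cup\{a\}$ and $W\cup\{a'\}$ with $a'=a+1$. Evolve them with the same clocks, except that whenever the two discrepancies $a<a'$ are adjacent, the bond joining them has an independent clock in each copy. A ring of either of these two clocks makes the sets equal, and they then move together. Until then, the gap $a'-a$ decreases by one at rate $1$ and increases by one at rate at most $1$. So the probability that the sets still differ at time $t$ is at most the probability that a symmetric simple random walk started at $1$ has not hit $0$. By the reflection principle this is at most $C\gamma_t$. ∎

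**Lemma 2.** $|\rho_t(x+1)-\rho_t(x)|\le C/N$.

*Proof.* Let $d_t(x)=\rho_t(x+1)-\rho_t(x)$ for $-N\le x<N$, and set $d_t(-N-1)=d_t(N)=0$. For $-N\le x<N$,

$$
\partial_td_t(x)=\tfrac12[d_t(x+1)-2d_t(x)+d_t(x-1)]+N^{-1}[F_t(x+1)-F_t(x)].
$$

Put $k(x)=\min(x+N+1,\,N-x)$. The last term is at most $j/N$ in absolute value, and it vanishes if $k(x)>K$. The function $h=1-2^{-k}$ vanishes at the two ends. In the interior it is at least $1/2$, and its second difference is at most $-2^{-k(x)-1}$. Since $|d_0|\le C/N$, the maximum principle gives $\pm d_t\le C'h/N$ for a large enough constant $C'$. ∎

**Lemma 3 (Gronwall).** *Let $\psi$ be a positive constant, or $\gamma$, or $\gamma^2+\alpha^2$. Then $N^{-1}\gamma*\psi\le C\psi$. If a bounded measurable $\phi\ge0$ satisfies*

$$
\phi\le C_0\psi+C_0N^{-1}\gamma*\phi
$$

*on an interval $[0,t_1]\subset[0,TN^2]$, then $\phi\le C\psi$ there, with $C$ depending only on $C_0$ and $T$.*

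*Proof.* The first claim follows from $\int\gamma\le CN$ and (3). Since $\gamma_t\le t^{-1/2}$, for $k\ge2$ we have

$$
N^{-k}\gamma^{*k}\le \frac{\pi^{k/2}\,T^{k/2-1}}{\Gamma(k/2)}\,N^{-2}.
$$

Hence $\sum_{k\ge1}(C_0/N)^k\gamma^{*k}\le C\gamma/N$. Iterating the hypothesis gives $\phi\le C\psi+CN^{-1}\gamma*\psi\le C\psi$. ∎

## 3. The hierarchy

Fix $s\ge0$ and a set $Y$, possibly empty, and put

$$
w_t(X)=\mathbb E\,H_s(Y)H_{s+t}(X).
$$

Then $|w|\le1$ and $w_t(\emptyset)=v_s(Y)$. The choice $s=0$, $Y=\emptyset$ gives $w=v$. By the Markov property, $\partial_tw_t(X)=\mathbb E[H_s(Y)\,(\partial_t+L)H_{s+t}(X)]$. We compute $(\partial_t+L)H(X)$ one bond and one window at a time, omitting the time index.

*A bond $e=\{x,y\}$, with $y=x+1$.* Put $d_e=\rho(y)-\rho(x)$. The exchange sends $\bar\eta(x)$ to $\bar\eta(y)+d_e$ and $\bar\eta(y)$ to $\bar\eta(x)-d_e$. The bond also contributes $d_e/2$ to $\partial_t\rho(x)$ and $-d_e/2$ to $\partial_t\rho(y)$. If $|X\cap e|\le1$, its total contribution is therefore $\frac12[H(X^e)-H(X)]$. If $e\subset X$, it is

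$$
\big[d_e(\bar\eta(x)-\bar\eta(y))-\tfrac12d_e^2\big]H(X\setminus e).
$$

*A window $J=I_\pm$, with $W=X\cap J\neq\emptyset$.* Its contribution is $N^{-1}H(X\setminus J)$ times

$$
L_\pm H(W)-\sum_{x\in W}F(x)H(W\setminus x)=\sum_{Z\subset J}c(W,Z)H(Z).
$$

To obtain this expansion, write the left side as a multilinear polynomial in $\eta|_J$ and substitute $\eta=\bar\eta+\rho$. The coefficients $c(W,Z)$ are polynomials in $\rho|_J$, so they are bounded. The coefficient $c(W,\emptyset)$ is the mean of the left side under the product law with means $\rho$. Under that law $L_\pm\eta(x)$ has mean $F(x)$. Hence

$$
c(W,\emptyset)=0\quad\text{if }|W|=1 .
$$

Adding the contributions, we get

$$
\begin{aligned}
(\partial_t-L_0)w(X)={}&\sum_{e=\{x,y\}\subset X}\Big(d_e\,[w(X\setminus y)-w(X\setminus x)]-\tfrac12d_e^2\,w(X\setminus e)\Big)\\
&+\frac1N\sum_{J:\,X\cap J\ne\emptyset}\ \sum_{Z\subset J}c(X\cap J,Z)\,w((X\setminus J)\cup Z),
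\end{aligned}\tag{4}
$$

with coefficients evaluated at time $s+t$. We split the right side as

$$
v_s(Y)\,b_{s+t}+\mathcal Cw,\qquad \mathcal C=\mathcal A+\mathcal B+\mathcal R .
$$

The source $v_s(Y)b_{s+t}$ collects the terms containing $w(\emptyset)$. Among the other terms, $\mathcal A$ collects those linear in $d_e$, $\mathcal B$ collects the window terms with $|X\cap J|=1$, and $\mathcal R$ collects the rest.

The source is $O(N^{-2})$ on bonds, by Lemma 2, plus $O(N^{-1})$ on subsets of a window with at least two points. Thus

$$
b_t(X)=0\ \text{ unless }2\le|X|\le K,\qquad\sum_X|b_t(X)|\le C/N.\tag{5}
$$

For $|X|=n\ge1$ we have, uniformly in time,

$$
\begin{aligned}
|\mathcal Af(X)|&\le\frac CN\sum_{e=\{x,y\}\subset X}|f(X\setminus y)-f(X\setminus x)|,\\
|\mathcal Bf(X)|&\le\frac CN\sum_{J:\,|X\cap J|=1}\ \sum_{\emptyset\ne Z\subset J}|f((X\setminus J)\cup Z)|,\\
|\mathcal Rf(X)|&\le C\big(N^{-2}\mathbf 1_{X\in\mathcal E}+N^{-1}\mathbf 1_{|X\cap I|\ge2}\big)\|f\|_{n-K,n+K}.
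\end{aligned}\tag{6}
$$

All three vanish outside $\mathcal E$. Note that $X\setminus y=(X\setminus x)^e$ in the first line, and that $\mathcal B$ involves no degree below $n$. Lemma 1(i),(ii) and $N^{-1}\le C\gamma_t$ give

$$
\begin{aligned}
\|S_t\mathcal Af\|_n&\le CN^{-1}\gamma_t\,\|\nabla f\|_{n-1},\\
\|S_t\mathcal Bf\|_n&\le CN^{-1}\gamma_t\,\|f\|_{n,n+K},\\
\|S_t\mathcal Rf\|_n&\le CN^{-1}\gamma_t^2\,\|f\|_{n-K,n+K}.
\end{aligned}\tag{7}
$$

On nonempty sets, Duhamel's formula reads

$$
w_t=S_tw_0+v_s(Y)\,g^s_t+(S*\mathcal Cw)_t,\qquad g^s=S*b_{s+\cdot}\,.\tag{8}
$$

By (5) and Lemma 1(i), $\|g_t^s\|_n\le CN^{-1}\int\gamma^n$. Therefore

$$
\|g^s_t\|_2\le C\alpha,\qquad\|g_t^s\|_{3,K}\le C/N,\qquad g^s=0\ \text{ in degree $1$ and in degrees above $K$}.\tag{9}
$$

The last term of (8) satisfies

$$
\|S*\mathcal Cw\|_n\le\frac CN\,\gamma*\|w\|_{n-K,n+K},\qquad
\|\nabla(S*\mathcal Cw)\|_n\le\frac CN\,\gamma^2*\|w\|_{n-K,n+K}.\tag{10}
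$$

The first bound follows from (7). For the second, write $S_t=S_{t/2}S_{t/2}$ and use Lemma 1(iii) as well.

## 4. The hierarchy closes itself

Since $\eta_t(x)\in\{0,1\}$, every power of $\bar\eta_t(x)$ is an affine function of $\bar\eta_t(x)$ with bounded coefficients. This gives the following rule.

**Reduction rule.** The expectation $\mathbb E\prod_{i=1}^q\bar\eta_t(x_i)$ is a linear combination, with bounded coefficients, of the values $v_t(W)$ for which $W\subset\{x_1,\dots,x_q\}$ contains every site that occurs exactly once.

**Lemma 5 (closure).** *For $n\ge10K$,*

$$
\|w_t\|_n\le C\Big(N^{-2}+\|w_0\|_{n-4K,n+4K}+\sup_{u\le s+t}\|v_u\|_{K+1,6K}\Big).
$$

*Proof.* Since $|w|\le1$, we may assume that $N$ is large in terms of $n$. Put

$$
\ell=\lceil\sqrt N\,\rceil,\qquad q=6K,\qquad M=N^{-2}+\sup_{u\le s+t}\|v_u\|_{K+1,q},\qquad a_k=\sup_{u\le t}\|w_u\|_k .
$$

*Step 1: moments of block averages.* For a set $B$ of $\ell$ sites, let $\bar\eta_u(B)=\ell^{-1}\sum_{x\in B}\bar\eta_u(x)$. We claim that

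$$
\mathbb E\,|\bar\eta_u(B)|^q\le CM\qquad(u\le s+t).\tag{11}
$$

As $q$ is even, the left side is the average of $\mathbb E\prod_i\bar\eta_u(x_i)$ over $(x_1,\dots,x_q)\in B^q$. If more than $K$ sites occur exactly once in a tuple, its term is at most $CM$ by the reduction rule. Every other tuple has at most $(q+K)/2$ distinct sites. These tuples form a fraction at most $C\ell^{-(q-K)/2}\le CN^{-2}$ of all tuples, and each of their terms is at most $1$. This proves (11).

*Step 2: replacing points by blocks.* Let $X=\{x_1,\dots,x_k\}$ with $q\le k\le n+4K$, and let $u\le t$. Choose, one after another, disjoint sets $B_1,\dots,B_k\subset\Lambda\setminus X$ of $\ell$ sites each, with all of $B_i$ within distance $2k\ell$ of $x_i$.

Any set $X'=\{x_1',\dots,x_k'\}$ with $x_i'\in B_i$ is obtained from $X$ by the $k$ transpositions $(x_i\,x_i')$, and hence by at most $C\ell$ bond transpositions. Since $g^s=0$ in degree $k$, formula (8) and the gradient bound in (10) give

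$$
|w_u(X)-w_u(X')|\le2\|w_0\|_k+C\ell\alpha\max_{|i-k|\le K}a_i .
$$

The blocks are disjoint, so the average of $w_u(X')$ over all such $X'$ equals

$$
\mathbb E\Big[H_s(Y)\prod_{i=1}^k\bar\eta_{s+u}(B_i)\Big].
$$

Every factor here has absolute value at most $1$. Keep $q$ of the block averages and discard the other factors. By Hölder's inequality and (11), the average is at most $CM$ in absolute value. Hence

$$
a_k\le CM+2\|w_0\|_k+C\ell\alpha\max_{|i-k|\le K}a_i .\tag{12}
$$

*Step 3: iteration.* Apply (12) five times, starting from $k=n$. It is used only for $|k-n|\le4K$, where $k\ge q$. Bound the remaining $a_i$ by $1$. Since $\ell\alpha\le C$ and $(\ell\alpha)^5\le CN^{-2}$, the lemma follows. ∎

## 5. Proof of part (a)

The initial law is a product with means $\rho_0$, so $v_0=0$ on nonempty sets. Formula (8) becomes

$$
v=g+r,\qquad g=S*b,\qquad r=S*\mathcal Cv .
$$

Fix any $n\ge10K$. Lemma 5 with $w=v$ gives

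$$
\|v_t\|_{n+1,n+K}\le C\Big(N^{-2}+\sup_{u\le t}\|v_u\|_{K+1,n}\Big).\tag{13}
$$

**Step 1: every degree is $O(\alpha)$.** Let $\phi(t)=\sup_{u\le t}\|v_u\|_{1,n}$. By (9), (10) and (13),

$$
\|v_t\|_{1,n}\le C\alpha+CN^{-1}(\gamma*\phi)(t).
$$

The right side is nondecreasing in $t$, because $\phi$ is. It therefore bounds $\phi(t)$ too, and Lemma 3 gives $\phi\le C\alpha$. Since $n$ was arbitrary, this and (10) yield

$$
\|v_t\|_k\le C\alpha,\qquad\|\nabla r_t\|_k\le C\alpha^2\qquad(k\ge1).\tag{14}
$$

This settles degrees $1$ and $2$. In view of (9), part (a) will follow from

$$
\|r_t\|_k\le C\beta_k\quad(k\ge2),\qquad\text{where }\ \beta_2=N^{-1},\quad\beta_k=\alpha^2\ \text{ for }k\ge3 .\tag{15}
$$

The case $k=2$ is needed only for part (b). To prove (15), write

$$
r=S*(\mathcal A+\mathcal B)g+S*\mathcal Rv+S*\mathcal Ar+S*\mathcal Br .\tag{16}
$$

**Step 2: the explicit term.** We show that

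$$
\|S*(\mathcal A+\mathcal B)g\|_k\le C\beta_k\qquad(k\ge2).\tag{17}
$$

Lemma 1(i),(ii) give, for every nonempty $Z$,

$$
\sum_{X\in\mathcal E}S_t(Z,X)^2\le C\gamma_t^{|Z|+1}.\tag{18}
$$

Let $f=S_t(\cdot,Z)$ with $2\le|Z|\le K$. In degree $|Z|$ the spectrum of $-L_0$ lies in $[0,2K]$, and on this interval $\lambda e^{-2\lambda t}\le C\gamma_t^2e^{-\lambda t}$. Hence

$$
\sum_{X,e}(f(X^e)-f(X))^2=4\langle f,-L_0f\rangle\le C\gamma_t^2\,S_t(Z,Z)\le C\gamma_t^4 .
$$

By (6), this gives $\sum_{|X|=k}|\mathcal Af(X)|^2\le CN^{-2}\gamma_t^4$.

In degree $k$, the function $\mathcal Bf$ involves only values of $f$ on sets of $\mathcal E$ of degree at least $k$, and each value occurs a bounded number of times. So (18) gives $\sum_{|X|=k}|\mathcal Bf(X)|^2\le CN^{-2}\gamma_t^{k+1}$.

Put $\kappa=\int\gamma^{\min(k+1,4)/2}$. We have $g_u=\int_0^u\sum_Zb_{u-t}(Z)S_t(\cdot,Z)\,dt$, so (5) and Minkowski's inequality give

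$$
\Big(\sum_{|X|=k}|(\mathcal A+\mathcal B)g_u(X)|^2\Big)^{1/2}\le C\kappa N^{-2}.
$$

The function $(\mathcal A+\mathcal B)g_u$ vanishes outside $\mathcal E$. By Cauchy–Schwarz and (18),

$$
\|S*(\mathcal A+\mathcal B)g\|_k\le C\kappa N^{-2}\int\gamma^{(k+1)/2}\le C\kappa^2N^{-2}.
$$

Finally, $\kappa\le C\sqrt N$ if $k=2$, and $\kappa\le C\log N$ if $k\ge3$. This proves (17).

**Step 3: conclusion.** By (7) and (14), the terms $S*\mathcal Rv$ and $S*\mathcal Ar$ in (16) are $O(\alpha^2)$ in every degree.

Let $k\in\{2,3\}$ and $\phi(t)=\sup_{u\le t}\|r_u\|_{k,n}$. We have $r=v$ in degrees above $K$, and $k\le K+1$. So (13) gives $\|r_t\|_{k,n+K}\le C(N^{-2}+\phi(t))$. Insert this in the bound for $\mathcal B$ in (7), and take the supremum over time as in Step 1. Then (16) and (17) yield

$$
\phi\le C\beta_k+CN^{-1}\gamma*\phi .
$$

Lemma 3 gives $\phi\le C\beta_k$. As $n$ was arbitrary, this proves (15) and part (a). ∎

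## 6. Proof of part (b)

Let $m=|Y|\ge1$ and $\psi=\gamma^2+\alpha^2$. Recall that $\alpha\gamma\le\psi\le C\gamma$. We keep the decomposition $v=g+r$ of Section 5 and apply (8) to $w$. By (9) and (14), the source term satisfies

$$
|v_s(Y)\,g_t^s(X)|\le C\alpha^2.\tag{19}
$$

**Step 1: the initial term.** We claim that

$$
\|S_tw_0\|_k\le\begin{cases}C\gamma_t,&k=m=1,\\ C\psi_t,&k+m\ge3.\end{cases}\tag{20}
$$

By the reduction rule, $w_0(X')$ is a bounded linear combination of the values $v_s(W)$ with $X'\triangle Y\subset W\subset X'\cup Y$. For $|X|=k$, split the sum $S_tw_0(X)=\sum_{X'}S_t(X,X')w_0(X')$ into three parts and use Lemma 1(i).

* The term $X'=Y$ occurs only if $k=m$. It contributes at most $C\gamma_t^k$.
* If $X'\ne Y$ and $X'$ meets $Y$, then $|w_0(X')|\le C\alpha$ by (14). These terms contribute at most $C\alpha\gamma_t$.
* If $X'\cap Y=\emptyset$, then $w_0(X')=r_s(X'\cup Y)+g_s(X'\cup Y)$. By (15), the $r$-terms contribute at most $C\beta_{k+m}$. The $g$-terms contribute at most $C\gamma_t^k\sum_{W\supset Y}|g_s(W)|$.

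By (5), the symmetry of $S_u$ and Lemma 1(i),

$$
\sum_{W\supset Y}|g_s(W)|\le\int_0^s\sum_Z|b_{s-u}(Z)|\,\mathbb P(\sigma_uZ\supset Y)\,du\le\frac CN\int\gamma^m\le\begin{cases}C,&m=1,\\ C\alpha,&m\ge2.\end{cases}
$$

Adding the contributions, and using $\beta_2\le C\gamma_t$, proves (20).

**Step 2: all degrees together.** Fix any $n\ge10K+m$. If $|X'|\ge n-4K$, then $|X'\triangle Y|>K$, so $|w_0(X')|\le C\alpha^2$ by part (a). Lemma 5 and part (a) now give

$$
\|w_t\|_{n+1,n+K}\le C\alpha^2.\tag{21}
$$

By (8), (10), (19) and (21), the function $\phi(t)=\|w_t\|_{1,n}$ satisfies

$$
\phi(t)\le\|S_tw_0\|_{1,n}+C\alpha^2+CN^{-1}(\gamma*\phi)(t).
$$

By (20) and Lemma 3, $\phi\le C\psi$ if $m\ge2$, and $\phi\le C\gamma$ if $m=1$. This proves (b) except when $m=1$ and $|X|\ge2$.

**Step 3: the case $m=1$, $|X|\ge2$.** By Step 2, $\|w\|_{1,n+K}\le C\gamma$. Lemma 1(iii) and (20) give $\|\nabla S_tw_0\|_k\le C\gamma_t\|S_{t/2}w_0\|_k\le C\gamma_t^2$. Hence (8), (10), (19) and (3) give

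$$
\|\nabla w\|_k\le C\gamma^2+C\alpha^2+CN^{-1}\gamma^2*\gamma\le C\psi\qquad(k\le n).
$$

Now let $\phi(t)=\|w_t\|_{2,n}$. In (8), the initial and source terms are $O(\psi)$ by (20) and (19). Bounding $\mathcal A$, $\mathcal R$ and $\mathcal B$ separately by (7), and using (21), we obtain

$$
\phi\le C\psi+\frac CN\Big(\gamma*\psi+\gamma^2*\gamma+\gamma*(\phi+\alpha^2)\Big)\le C\psi+\frac CN\,\gamma*\phi .
$$

Lemma 3 gives $\phi\le C\psi$. This completes the proof of the theorem. ∎

## 7. The range of $\zeta$

This section is not needed for the proof. It shows that some restriction on $\zeta$ in (1) and (2) is necessary. Take $u_0\equiv1/2$.

**The bound (1) fails for $\zeta>1$.** Let $t\le1$. In bounded degrees, $L_0$, $N\mathcal C$ and $Nb$ are bounded in the supremum norm. Their coefficients are Lipschitz in time uniformly in $N$, because $|\partial_t\rho|\le C/N$ by Lemma 2. Formula (8) gives first $v_t=O(t/N)$, and then $v_t=tb_0+O(t^2/N)$. Since $b$ vanishes in degree $2K$, one more substitution gives

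$$
v_t(I)=\tfrac12t^2\,(\mathcal Cb_0)(I)+O(t^3N^{-2})=\big(c_+c_-t^2+O(t^3)\big)N^{-2}.
$$

Here $\mathcal C$ and $c_\pm=c(I_\pm,\emptyset)$ are taken at time $0$. The number $c_\pm$ is the mean of $L_\pm H_0(I_\pm)$ under the initial law. Only the flip at the innermost site of the window contributes to this mean, and it gives $|c_\pm|=j4^{-K}$. So for a small fixed $t>0$, the quantity $N^2|v_t(I)|$ is bounded away from zero.

**The bound (2) fails for $\zeta>1/3$.** Take $X=Y$ with two points, and small fixed microscopic times $s,t>0$. The left side of (2) is then close to $1/16$, uniformly in $N$. The right side is $CN^{1-3\zeta}t^{-1+\zeta}$, which tends to zero.

Thus the theorem gives (1) and (2) for every $\zeta>0$ for which they can hold, apart from the endpoint $\zeta=1$ in (1), which we do not decide.
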